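\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}

\title{Triangle Groups with Many Special Hyperbolic Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hyperbolic element of a Fuchsian group is special if its eigenvalues lie in the invariant trace field. Winsor showed that the fixed points of such elements in the Hecke group $G_{18}$ form infinitely many orbits. We prove this for $G_{24}$, with a much larger count: for large $R$, the special elements of spectral radius at most $e^R$ give at least $R^{0.9\log\log R}$ orbits, whereas Winsor's families grow linearly in $R$. We also obtain infinitely many orbits for each of the triangle groups $\Delta(6,12k,\infty)$. Hence infinitely many commensurability classes of lattice Veech groups have infinitely many orbits of directions invariant under special affine pseudo-Anosov maps.
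\end{abstract}

\maketitle

\section{Introduction}

For an integer $q \geq 3$, put $\lambda_q = 2\cos(\pi/q)$. The matrices
\[
S = \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}, \quad
T_q = \begin{pmatrix} 1 & \lambda_q \\ 0 & 1 \end{pmatrix}
\]
generate a lattice $G_q \subset \SL(2,\R)$, the {\em Hecke triangle group}. The {\em invariant trace field} of a Fuchsian group $\Gamma \subset \SL(2,\R)$ is
\[
K_\Gamma = \Q(\Tr(A^2) : A \in \Gamma),
\]
and for $G_q$ it equals $K_q = \Q(\lambda_q^2)$. The group $G_q$ preserves the set $\lambda_q K_q \cup \{\infty\}$. If $K_q$ has degree at most $2$, this set is the orbit of the cusp $\infty$ \cite{Leu}, \cite{McM:infinite}. In higher degree there are further orbits (see \cite{AS}), and little is known about their number.

One source of further orbits is the {\em special} hyperbolic elements, those whose eigenvalues lie in the invariant trace field. Their fixed points lie in $\lambda_q K_q$ and are not cusps. Examples have been found for $q = 7, 9, 14, 16, 18, 20, 24, 30$ \cite{HMTY}, \cite{AS}, \cite{Bou}, \cite{ABHH}, \cite{Win}. Winsor \cite[Theorem 1.1]{Win} proved that for $q = 18$ the fixed points of special elements form infinitely many orbits. As far as we know, this had not been shown for any other Hecke group, or for any lattice Veech group not commensurable with $G_{18}$.

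To measure how many orbits there are, let $\mc{S}_\Gamma(R)$ be the number of $\Gamma$-orbits in $\P^1(\R)$ that contain a fixed point of a special hyperbolic element of $\Gamma$ with spectral radius at most $e^R$. The one-parameter families in \cite{Win} give a lower bound for $\mc{S}_{G_{18}}(R)$ that is linear in $R$. Our main result treats a new Hecke group, with a quartic invariant trace field, and gives a lower bound that grows faster than every polynomial.

\begin{thm} \label{thm:G24}
For $q = 24$, the set $\lambda_q \Q(\lambda_q^2)$ contains infinitely many $G_q$-orbits of fixed points of special hyperbolic elements. Moreover, for all sufficiently large $R$,
\[
\mc{S}_{G_{24}}(R) \geq R^{0.9 \log\log R} .
\]
\end{thm}

This is an instance of a criterion that holds in every Fuchsian group. It shows that one special element of a suitable shape forces the existence of many others.

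\begin{thm} \label{thm:criterion}
Let $\Gamma$ be a Fuchsian group, let $m \in \{3,5,7\}$, and let $N$ be a positive multiple of $m$. Suppose that $P,Q \in \Gamma$ have trace $2$ and that $P^N Q$ is a special hyperbolic element. Then
\begin{equation} \label{eq:growth}
\liminf_{R \to \infty} \frac{\log \mc{S}_\Gamma(R)}{\log R \, \log\log R} \geq \frac{1}{\log m} .
\end{equation}
\end{thm}

A second construction applies to infinitely many groups. Calta and Schmidt \cite{CSch} found a special hyperbolic element in every triangle group $\Delta(m,n,\infty)$ with $m,n$ even whose trace field equals its invariant trace field. For an infinite subfamily we obtain infinitely many orbits.

\begin{thm} \label{thm:triangle}
Let $n$ be a positive multiple of $12$. The invariant trace field of $\Delta(6,n,\infty)$ is $\Q(\lambda_n)$, and the fixed points of the special hyperbolic elements of this group form infinitely many orbits.
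\end{thm}

These results have consequences for translation surfaces. An affine automorphism with hyperbolic derivative is pseudo-Anosov. It is called special when its derivative is a special element of the Veech group. On a lattice surface, the flows in its invariant directions then have vanishing SAF-invariant, although they are not periodic \cite{CSmi}, \cite{CSch}. The unfolding of the regular $q$-gon has Veech group commensurable with $G_q$ \cite{Vee}. For all $2 \leq m < n$, there is a translation surface whose Veech group is commensurable with $\Delta(m,n,\infty)$ \cite{BM}, \cite[Theorem 1]{Hoo}. Commensurability is always meant up to conjugation.

\begin{thm} \label{thm:surfaces}
Let $(X,\omega)$ be a translation surface whose Veech group $V$ is commensurable with $G_{24}$, or with $\Delta(6,n,\infty)$ for a positive multiple $n$ of $12$. Then the directions invariant under special affine pseudo-Anosov maps of $(X,\omega)$ form infinitely many $V$-orbits. In the case of $G_{24}$, the maps of dilatation at most $e^R$ account for at least $R^{0.9\log\log R}$ orbits when $R$ is large.
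\end{thm}

The degrees of the fields $\Q(\lambda_n)$ are unbounded. Thus the conclusion of \cite[Theorem 1.2]{Win}, proved there for one commensurability class, holds for infinitely many classes.

All of our constructions are explicit and can be checked by hand. For example, write $T = T_{24}$ and $F = (ST)^{12} S T^4 S$, and define
\begin{equation} \label{eq:example}
Q_0 = F T^{-1} F^{-1}, \quad
Q_{k+1} = \big(Q_k^{2 \cdot 9^k} T\big) \, Q_k \, \big(Q_k^{2 \cdot 9^k} T\big)^{-1} .
\end{equation}
We will see that $T^{6 \cdot 9^k} Q_k$ is special for all $k \geq 0$, with leading eigenvalue $v^{2 \cdot 3^k}$, where
\begin{equation} \label{eq:unit}
v = 64 + 45\sqrt{2} + 37\sqrt{3} + 26\sqrt{6} \in K_{24} .
\end{equation}
Each step cubes the eigenvalue without cubing the element. The step from $Q_k$ to $Q_{k+1}$ can be carried out in at least $2k+1$ ways, and these choices produce the superpolynomial growth.

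Several of the ideas come from earlier work. Substitutions $Q \mapsto WQW^{-1}$ that act on traces by polynomials are a classical tool for discrete groups, see \cite{GM}. The recursion (\ref{eq:example}) also resembles the folding of continued fractions \cite{vdPS}. The strategy of looking for words whose eigenvalues are powers of one unit is that of \cite{Win}, and appears for $\SL(2,\Z)$ in \cite{Wil} and \cite{McM:uniform}. The words used for Theorem \ref{thm:triangle} are adapted from the first family in \cite[Theorem 2.5]{Win}. The new point there is that they can be formed from any parabolic element and any rotation of order $4$.

Winsor \cite[Question 1.3]{Win} asks whether $G_q$ has infinitely many orbits in $\lambda_q K_q$ whenever $K_q$ has degree at least $3$. Theorem \ref{thm:G24} answers this for $q = 24$. We do not settle any other value of $q$, and we do not improve the count for $q = 18$. The tables in \cite{Win} contain special elements of the form $P^N Q$ with $N = 169$ for $q = 7$ and with $N = 16$ for $q = 18$, but these exponents are not covered by Theorem \ref{thm:criterion}.

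\begin{ques}
Does Theorem \ref{thm:criterion} hold for any prime $m$ other than $3$, $5$ and $7$?
\end{ques}

\section{Special hyperbolic elements of $G_{24}$}

We begin with three lemmas for telling orbits apart, followed by a trace identity for products of two parabolic elements. We then prove Theorems \ref{thm:criterion} and \ref{thm:G24}. \\

\paragraph{\bf Orbits and conjugacy classes.} By a Fuchsian group we mean a discrete subgroup of $\SL(2,\R)$. Modulo $\pm I$, the stabilizer of a point of $\P^1(\R)$ in such a group is cyclic \cite[Theorem 8.1.2]{Bea}. In particular, two hyperbolic elements with a common fixed point have the same axis. The first lemma lets us count orbits inside a free subgroup.

\begin{lem} \label{lem:orbits}
Let $H$ be a free subgroup of finite rank at least $2$ in a Fuchsian group $\Gamma$. There is a constant $C$ with the following property. If $B_1,\dots,B_r \in H$ are hyperbolic, pairwise non-conjugate in $H$, and not proper powers in $H$, then their attracting fixed points represent at least $r/C$ distinct $\Gamma$-orbits.
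\end{lem}

\begin{proof}
Let $x_i$ be the attracting fixed point of $B_i$. Suppose $h x_i = x_j$ with $h \in H$. Then $h B_i h^{-1}$ and $B_j$ both generate the infinite cyclic stabilizer of $x_j$ in $H$, and $x_j$ is attracting for both, so they are equal and $i = j$. Thus the $x_i$ lie in distinct $H$-orbits.

Let $\mc{C}$ be the convex hull of the limit set of $H$ in the hyperbolic plane. Since $H$ is finitely generated, $\mc{C}/H$ is the union of a compact set and finitely many disjoint cusp neighborhoods \cite[Chapter 10]{Bea}. This has two consequences.
\begin{enumerate}
\item[(a)] There is a compact set $D_0$ such that the axis of every hyperbolic element of $H$ meets $H \cdot D_0$. Indeed, a cusp neighborhood contains no closed geodesic.
\item[(b)] For each $\eps > 0$ there is a compact set $D$ such that $H \cdot D$ contains every point of $\mc{C}$ that is moved a distance at least $\eps$ by all parabolic elements of $H$.
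\end{enumerate}
By proper discontinuity, there is $\eps > 0$ such that every parabolic element of $\Gamma$ moves every point of $D_0$ a distance at least $\eps$. The same is then true for the points of $\Gamma \cdot D_0$. Choose $D$ as in (b) for this $\eps$, so that $\mc{C} \cap \Gamma \cdot D_0 \subset H \cdot D$. Let $C$ be the finite number of $g \in \Gamma$ with $gD \cap D \neq \emptyset$.

It is enough to show that a $\Gamma$-orbit contains at most $C$ of the points $x_i$. After renumbering, suppose $x_i = g_i x_1$ for $1 \leq i \leq k$, with $g_i \in \Gamma$ and $g_1 = I$. Then $g_i$ carries the axis of $B_1$ to the axis of $B_i$, which lies in $\mc{C}$. By (a), we can choose $z \in H \cdot D_0$ on the axis of $B_1$. Then $g_i z \in \mc{C} \cap \Gamma \cdot D_0$, so $h_i g_i z \in D$ for some $h_i \in H$. Each element $h_i g_i h_1^{-1}$ sends the point $h_1 z \in D$ into $D$. These $k$ elements are distinct, because they send $h_1 x_1$ to the points $h_i x_i$, which lie in distinct $H$-orbits. Hence $k \leq C$.
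\end{proof}

We will apply Lemma \ref{lem:orbits} to two kinds of free subgroups.

\begin{lem} \label{lem:free}
Let $\tau, s \in \R$ satisfy $|\tau| \geq 4$ and $s \geq 1 + \sqrt{2}$. Then the matrices
\begin{equation} \label{eq:PQ}
P = \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}, \quad
Q = \begin{pmatrix} 1 & 0 \\ \tau & 1 \end{pmatrix}
\end{equation}
freely generate a free group, and so do the matrices
\begin{equation} \label{eq:XYZ}
X = \begin{pmatrix} 1 & 2s \\ 0 & 1 \end{pmatrix}, \quad
Y = \begin{pmatrix} 1 & 0 \\ -2s & 1 \end{pmatrix}, \quad
Z = \begin{pmatrix} 1-s & s \\ -s & 1+s \end{pmatrix} .
\end{equation}
\end{lem}

\begin{proof}
Both claims follow from the ping-pong lemma on $\P^1(\R)$. Nonzero powers of $P$ send $\{|x| < 1/2\}$ into $\{|x| > 1/2\}$, and nonzero powers of $Q$ do the reverse.

For the second claim, let $\rho \in \SL(2,\R)$ be the rotation of $\R^2$ through the angle $\pi/4$. Then
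\begin{equation} \label{eq:rho}
Z = \rho X \rho^{-1}, \quad Y = \rho^2 X \rho^{-2} .
\end{equation}
The open interval $\Omega = \{|x| > 1 + \sqrt{2}\}$ around $\infty$ consists of the lines making an angle less than $\pi/8$ with the horizontal axis. So $\Omega$, $\rho\Omega$ and $\rho^2\Omega$ are disjoint. Nonzero powers of $X$ send the complement of the closure of $\Omega$ into $\Omega$. By (\ref{eq:rho}), the same holds for $Z$ and $\rho\Omega$, and for $Y$ and $\rho^2\Omega$.
\end{proof}

\begin{lem} \label{lem:commensurable}
If $\Gamma$ and $\Gamma'$ are commensurable lattices in $\SL(2,\R)$, then there is $c \geq 1$ such that $\mc{S}_{\Gamma'}(cR) \geq \mc{S}_\Gamma(R)/c$ for all $R > 0$.
\end{lem}

\begin{proof}
After conjugating, $\Gamma_0 = \Gamma \cap \Gamma'$ has index at most $c$ in both groups, for some integer $c$. The invariant trace field is a commensurability invariant \cite[Theorem 3.3.4]{MR}. So every special hyperbolic element of $\Gamma$ has a power, with exponent between $1$ and $c$, that is a special element of $\Gamma'$. Points in distinct $\Gamma$-orbits lie in distinct $\Gamma_0$-orbits, and a $\Gamma'$-orbit is a union of at most $c$ orbits of $\Gamma_0$.
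\end{proof}

\paragraph{\bf Trace identities.} Let $m = 2r+1 \in \{3,5,7\}$, and let $N$ be a positive multiple of $m$. Define nonzero integers $a_i,b_i$ by
\[
(a_1,b_1,\dots,a_r,b_r) =
\begin{cases}
(1,\ N/3), & m = 3, \\
(1,\ N,\ -1,\ -N/5), & m = 5, \\
(1,\ N,\ -1,\ -N/7,\ 7,\ N/7), & m = 7.
\end{cases}
\]
The $a_i$ do not depend on $N$. A positive divisor $e$ of $N/m$ divides every $b_i$, so we may form the word
\[
W_{N,e}(P,Q) = Q^{b_r/e} P^{e a_r} \cdots Q^{b_1/e} P^{e a_1} .
\]

\begin{lem} \label{lem:power}
Let $P,Q \in \SL(2,\R)$ have trace $2$, and suppose $P^N Q$ is hyperbolic with eigenvalues $u^{\pm 1}$. Let $e$ be a positive divisor of $N/m$, and put $W = W_{N,e}(P,Q)$. Then $P^{m^2 N} W Q W^{-1}$ has eigenvalues $u^{\pm m}$.
\end{lem}

\begin{proof}
The matrices $P$ and $Q$ have no common eigenvector, since otherwise $P^N Q$ would have trace $2$. After conjugating in $\GL(2,\R)$, they therefore have the form (\ref{eq:PQ}) for some $\tau \neq 0$. Since $\Tr(P^N Q) = 2 + N\tau$, the number $x = N\tau$ satisfies
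\begin{equation} \label{eq:x}
x = N\tau = u + u^{-1} - 2 .
\end{equation}

We compute the second column $(p,d)$ of $W$ by applying its factors in turn to $(0,1)$. A factor $P^a$ replaces $p$ by $p + ad$, and a factor $Q^b$ replaces $d$ by $d + b\tau p$. The successive new values are
\begin{align*}
m = 3 : \quad & p = e, \quad d = 1 + x/3; \\
m = 5 : \quad & p = e, \quad d = 1 + x, \quad p = -ex, \quad d = 1 + x + x^2/5; \\
m = 7 : \quad & p = e, \quad d = 1 + x, \quad p = -ex, \quad d = 1 + x + x^2/7, \\
& p = e(7 + 6x + x^2), \quad d = 1 + 2x + x^2 + x^3/7 .
\end{align*}
Write $y = x + 2 = u + u^{-1}$. The final value of $md$ is then $y + 1$, $y^2 + y - 1$, or $y^3 + y^2 - 2y - 1$, respectively. In all three cases,
\[
md = u^r + u^{r-1} + \cdots + u^{-r} = u^{-r} \, \frac{u^m - 1}{u - 1} .
\]
The matrix $WQW^{-1}$ has trace $2$ and lower left entry $\tau d^2$. Using $x = (u-1)^2/u$, we get
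\[
\Tr\big(P^{m^2 N} W Q W^{-1}\big) = 2 + x (md)^2 = 2 + \frac{(u^m - 1)^2}{u^m} = u^m + u^{-m} . \qedhere
\]
\end{proof}

\paragraph{\bf Iterating the construction.} In Lemma \ref{lem:power}, the matrix $WQW^{-1}$ again has trace $2$, and the exponent $m^2 N$ is again a multiple of $m$. So the lemma can be applied repeatedly.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $u \in K_\Gamma$ be the eigenvalue of $P^N Q$ with $|u| > 1$, and let $\tau = \Tr(PQ) - 2$. Applying Lemma \ref{lem:power} a total of $k$ times with $e = 1$ replaces $Q$ by a conjugate in $\Gamma$, replaces $N$ by $m^{2k} N$, and replaces $u$ by $u^{m^k}$. This preserves the hypotheses of the theorem. By (\ref{eq:x}), the new value of $\tau$ is
\[
\frac{u^{m^k} + u^{-m^k} - 2}{m^{2k} N},
\]
whose absolute value tends to infinity. We may therefore assume that $|\tau| \geq 4$. By Lemma \ref{lem:free}, the subgroup $H = \langle P,Q \rangle$ is then free on $P$ and $Q$.

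Put $N_k = m^{2k} N$, and fix $n \geq 1$. Consider the sequences $\mathbf{e} = (e_0,\dots,e_{n-1})$ with
\[
e_k \in \{1, m, m^2, \dots, m^{2k}\} .
\]
There are $1 \cdot 3 \cdots (2n-1) \geq n!$ of them, and $e_k$ always divides $N_k/m$. For each sequence, define
\[
Q_0 = Q, \quad W_k = W_{N_k,e_k}(P,Q_k), \quad Q_{k+1} = W_k Q_k W_k^{-1}, \quad B_{\mathbf{e}} = P^{N_n} Q_n .
\]
By Lemma \ref{lem:power} and induction, $B_{\mathbf{e}}$ has eigenvalues $u^{\pm m^n}$. It is thus a special hyperbolic element of $\Gamma$. Since $Q_n$ is conjugate to $Q$ in $H$, the exponent sum of $Q$ in $B_{\mathbf{e}}$ is $1$. Hence $B_{\mathbf{e}}$ is not a proper power in $H$.

Next we show that the conjugacy class of $B_{\mathbf{e}}$ in $H$ determines $\mathbf{e}$. A {\em syllable} of a reduced word is a maximal subword that is a power of one generator. We claim that for $j \neq 0$, the reduced word for $Q_k^j$ has $2m^k - 1$ syllables, and begins and ends with a power of $Q$. This is clear for $k = 0$. The expression
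\begin{equation} \label{eq:syllables}
Q_{k+1}^j = W_k Q_k^j W_k^{-1}
\end{equation}
consists of $m$ nonzero powers of $Q_k$ separated by $m-1$ nonzero powers of $P$. By induction no syllables cancel or merge, and their number is $m(2m^k - 1) + m - 1 = 2m^{k+1} - 1$. This proves the claim.

The expression (\ref{eq:syllables}) starts with a power of $Q_k$ followed by $P^{e_k a_r}$. For each $k < n$, the reduced word for $Q_n$ starts with the reduced word for a nonzero power of $Q_{k+1}$. So the syllable of $Q_n$ in position $2m^k$ is $P^{e_k a_r}$, and $Q_n$ determines $\mathbf{e}$. Moreover, every exponent of $P$ in $Q_n$ has the form $\pm e_k a_i$ with $k < n$, so its absolute value is at most $m^{2n-1} < N_n$. Thus $B_{\mathbf{e}}$ is a cyclically reduced word, beginning with a power of $P$ and ending with a power of $Q$, in which the syllable $P^{N_n}$ occurs exactly once. Conjugate cyclically reduced words in a free group are cyclic permutations of each other. Hence the conjugacy class of $B_{\mathbf{e}}$ determines $Q_n$, and so it determines $\mathbf{e}$.

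Lemma \ref{lem:orbits} now gives a constant $C$, independent of $n$, such that
\[
\mc{S}_\Gamma(m^n \log|u|) \geq n!/C .
\]
For large $R$, take the largest $n$ with $m^n \log|u| \leq R$. Then $n = \log R / \log m + O(1)$. Since $\log n! \sim n \log n$, we obtain (\ref{eq:growth}).
\end{proof}

\paragraph{\bf A special product of two parabolics in $G_{24}$.} It remains to find one element to which Theorem \ref{thm:criterion} applies. Write $\theta = \pi/24$, $\lambda = \lambda_{24}$ and $T = T_{24}$. From $\cos 2\theta = (\sqrt{6} + \sqrt{2})/4$ and $\sin 2\theta = (\sqrt{6} - \sqrt{2})/4$, we get
\begin{equation} \label{eq:values}
2\lambda^2 - 1 = 3 + \sqrt{2} + \sqrt{6}, \quad
\cot\theta = \frac{1 + \cos 2\theta}{\sin 2\theta} = 2 + \sqrt{2} + \sqrt{3} + \sqrt{6} .
\end{equation}
In particular, $K_{24} = \Q(\sqrt{2} + \sqrt{6}) = \Q(\sqrt{2},\sqrt{3})$ contains the number $v$ in (\ref{eq:unit}).

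\begin{lem} \label{lem:seed}
Let $F = (ST)^{12} S T^4 S$. Then $T^6 F T^{-1} F^{-1}$ has eigenvalues $v^{\pm 2}$, so it is a special hyperbolic element of $G_{24}$.
\end{lem}

\begin{proof}
Since $ST$ has trace $2\cos\theta$, the Cayley--Hamilton theorem gives
\[
(ST)^{12} = \frac{\sin(12\theta) \, ST - \sin(11\theta) \, I}{\sin\theta}
= \frac{1}{\sin\theta} \begin{pmatrix} -\cos\theta & -1 \\ 1 & \cos\theta \end{pmatrix} .
\]
The first column of $S T^4 S$ is $(-1,4\lambda)$. So the lower left entry of $F$ is
\[
c = \frac{-1 + 4\lambda\cos\theta}{\sin\theta} = \frac{2\lambda^2 - 1}{\sin\theta} .
\]
The matrix $F T^{-1} F^{-1}$ has trace $2$ and lower left entry $\lambda c^2$. Therefore
\begin{equation} \label{eq:seedtrace}
\Tr(T^6 F T^{-1} F^{-1}) = 2 + 6\lambda^2 c^2 .
\end{equation}
By (\ref{eq:values}), we have $\lambda c = 2(2\lambda^2 - 1)\cot\theta = 2(14 + 8\sqrt{2} + 7\sqrt{3} + 6\sqrt{6})$, and so
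\[
\sqrt{6} \, \lambda c = 72 + 42\sqrt{2} + 32\sqrt{3} + 28\sqrt{6} = v - v',
\quad \text{where } v' = -8 + 3\sqrt{2} + 5\sqrt{3} - 2\sqrt{6} .
\]
Finally,
\begin{align*}
v v' &= (-512 + 270 + 555 - 312) + (192 - 360 - 222 + 390)\sqrt{2} \\
&\quad + (320 - 296 - 180 + 156)\sqrt{3} + (-128 - 208 + 225 + 111)\sqrt{6} = 1 .
\end{align*}
Hence the trace in (\ref{eq:seedtrace}) equals $2 + (v - v^{-1})^2 = v^2 + v^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G24}]
By Lemma \ref{lem:seed}, Theorem \ref{thm:criterion} applies to $G_{24}$ with $P = T$, $Q = F T^{-1} F^{-1}$, $N = 6$ and $m = 3$. Since $1/\log 3 > 0.9$, this gives the lower bound.

We check that the fixed points lie in $\lambda K_{24}$. In the coordinate $y = x/\lambda$, the generators act by $y \mapsto -1/(\lambda^2 y)$ and $y \mapsto y + 1$. So a special hyperbolic element with eigenvalues $u^{\pm 1}$ acts by a matrix in $\GL(2,K_{24})$ whose eigenvalues $\alpha,\beta$ satisfy $\alpha/\beta = u^2$. Then $\beta = (\alpha + \beta)/(1 + u^2)$ and $\alpha = u^2\beta$ lie in $K_{24}$. Both fixed points are therefore defined over $K_{24}$ in the coordinate $y$. Neither of them is the cusp $\infty$.
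\end{proof}

\section{Triangle groups with a rotation of order $4$}

In this section we construct a one-parameter family of hyperbolic elements whose eigenvalues are powers of a single number. We then apply it to $\Delta(6,n,\infty)$, to Veech groups, and to further Hecke groups. \\

\paragraph{\bf A family of commutators.} The words in the next lemma come from rewriting the first family in \cite[Theorem 2.5]{Win} in terms of three parabolic elements. We compute their traces by expressing them as commutators with an auxiliary matrix $J$, which need not belong to the group. As before, $\rho$ is the rotation of $\R^2$ through the angle $\pi/4$. It has order $4$ in $\PSL(2,\R)$.

\begin{lem} \label{lem:commutator}
Let $s \geq 1 + \sqrt{2}$, and define $w > 1$ by $w - w^{-1} = 2s$. Let $X,Y,Z$ be as in (\ref{eq:XYZ}), and let $\Gamma$ be a Fuchsian group containing $X$ and $\rho$. Then for every $k \geq 0$,
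\[
M_k = (Y^{-2} Z)^k \, Y^{-1} X \, (Z^{-1} X^2)^k
\]
is an element of $\Gamma$ with eigenvalues $w^{\pm(4k+2)}$. The fixed points of these elements form infinitely many $\Gamma$-orbits.
\end{lem}

\begin{proof}
By (\ref{eq:rho}), we have $Y,Z \in \Gamma$. Let
\[
J = \begin{pmatrix} 0 & 1 \\ -1 & 2 \end{pmatrix}, \quad
\xi = \begin{pmatrix} 1 \\ 1 \end{pmatrix}, \quad
L_k = X (Z^{-1} X^2)^k \quad (k \in \Z) .
\]
Then $J X J^{-1} = Y$, and $J$ commutes with $Z = I + s(J - I)$. Hence
\[
M_k = J L_k^{-1} J^{-1} L_k .
\]
In the unimodular basis of $\R^2$ formed by $\xi$ and $(0,1)$, the matrix $J$ becomes $\left(\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right)$. The lower left entry of $L_k$ becomes $-d_k$, where $d_k = \det(L_k \xi, \xi)$. As in (\ref{eq:seedtrace}), it follows that $\Tr(M_k) = 2 + d_k^2$.

Since $\Tr(Z^{-1} X^2) = 2 + 4s^2 = w^2 + w^{-2}$, the Cayley--Hamilton theorem gives
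\[
d_{k+1} = (w^2 + w^{-2}) d_k - d_{k-1} .
\]
From $L_0 = X$, $L_{-1} = X^{-1} Z$ and $Z\xi = \xi$, we get $d_0 = 2s$ and $d_{-1} = -2s$. Therefore $d_k = w^{2k+1} - w^{-2k-1}$, and $\Tr(M_k) = w^{4k+2} + w^{-4k-2}$.

By Lemma \ref{lem:free}, the group $H = \langle X,Y,Z \rangle$ is free on $X,Y,Z$. The word $M_k$ is cyclically reduced of length $6k+2$, so the $M_k$ are pairwise non-conjugate in $H$. The syllable $Y^{-1}$ occurs exactly once in the cyclic word $M_k$, so $M_k$ is not a proper power in $H$. Lemma \ref{lem:orbits} completes the proof.
\end{proof}

\paragraph{\bf The groups $\Delta(6,n,\infty)$.} Write $\theta = \pi/n$ and $\lambda = \lambda_n$. As in \cite{CSch}, we realize $\Delta(6,n,\infty)$ as the group generated by
\[
A = \begin{pmatrix} 1 & \sqrt{3} + \lambda \\ 0 & 1 \end{pmatrix}, \quad
E = \begin{pmatrix} \lambda & -1 \\ 1 & 0 \end{pmatrix} .
\]

\begin{proof}[Proof of Theorem \ref{thm:triangle}]
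Let $K$ be the invariant trace field. It contains $\Tr(E)^2 = \lambda^2$ and $\Tr(AE)^2 = (\sqrt{3} + 2\lambda)^2$, so it contains $\sqrt{3}\,\lambda$. Since $12$ divides $n$, the number $\sqrt{3} = 2\cos\big(\tfrac{n}{12} \cdot 2\theta\big)$ is an integer polynomial in $2\cos 2\theta = \lambda^2 - 2$. Thus $K$ contains $\sqrt{3}$, and hence $\lambda$. The entries of $A$ and $E$ lie in $\Q(\lambda)$, so $K = \Q(\lambda)$.

The matrix $E$ fixes $e^{i\theta}$. Conjugate the group by the map $z \mapsto (z - \cos\theta)/\sin\theta$. Then $E$ becomes a rotation of $\R^2$ through the angle $\pm\theta$. Since $4$ divides $n$, the conjugated group contains $\rho$. The matrix $A^2$ becomes the matrix $X$ of (\ref{eq:XYZ}) with
\[
s = \frac{\sqrt{3} + 2\cos\theta}{\sin\theta} > 2\cot\frac{\pi}{12} > 1 + \sqrt{2} .
\]
So Lemma \ref{lem:commutator} applies. The identity
\[
(2 + \sqrt{3}) \, \frac{1 + \cos\theta}{\sin\theta} - (2 - \sqrt{3}) \, \frac{1 - \cos\theta}{\sin\theta} = 2s
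\]
shows that $w = (2 + \sqrt{3})\cot(\theta/2)$. Consequently,
\[
w^2 = (2 + \sqrt{3})^2 \, \frac{2 + \lambda}{2 - \lambda} \in K,
\]
and every $M_k$ is special.
\end{proof}

The number $w = \cot(\pi/12)\cot(\pi/(2n))$ is also the spectral radius of the special element that Calta and Schmidt \cite{CSch} obtain as a product of two half-turns.

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
A special hyperbolic element of $V$ is the derivative of a special affine pseudo-Anosov map. Its fixed points in $\P^1(\R)$ are the invariant directions of the map, and its spectral radius is the dilatation. For $\Delta(6,n,\infty)$, the claim follows from Theorem \ref{thm:triangle} and Lemma \ref{lem:commensurable}. The group $G_{24}$ satisfies (\ref{eq:growth}) with $m = 3$, and by Lemma \ref{lem:commensurable} so does every lattice commensurable with it. The stated bound follows because $1/\log 3 > 0.9$.
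\end{proof}

\paragraph{\bf The groups $G_q$ with $q$ divisible by $4$.} Lemma \ref{lem:commutator} also applies to infinitely many Hecke groups. In this case the eigenvalues lie in the trace field $\Q(\lambda_q)$, which is a quadratic extension of $K_q$. The result therefore concerns a different set from the one in Theorem \ref{thm:G24}.

\begin{cor}
If $q \geq 8$ is divisible by $4$, then $\Q(\lambda_q)$ contains infinitely many $G_q$-orbits of hyperbolic fixed points.
\end{cor}

\begin{proof}
Let $\theta = \pi/q$. The element $T_q S$ has trace $2\cos\theta$ and fixes $e^{i\theta}$. After conjugating by $z \mapsto (z - \cos\theta)/\sin\theta$, the group contains $\rho$, and $T_q$ becomes $X$ with $s = \cot\theta \geq 1 + \sqrt{2}$. Lemma \ref{lem:commutator} applies with $w = \cot(\theta/2)$, and $w^2 = (2 + \lambda_q)/(2 - \lambda_q)$. The corresponding elements of $G_q$ have their entries and eigenvalues in $\Q(\lambda_q)$, so their fixed points lie in $\Q(\lambda_q)$ as well.
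\end{proof}

\begin{thebibliography}{HMTY}

\bibitem[AS]{AS} P. Arnoux and T. A. Schmidt. Veech surfaces with nonperiodic directions in the trace field. {\em J. Mod. Dyn.} 3 (2009), 611--629.

\bibitem[ABHH]{ABHH} J. S. Athreya, N. B\'edaride, W. P. Hooper and P. Hubert. Linear flows on translation prisms. arXiv:2504.08955.

\bibitem[Bea]{Bea} A. F. Beardon. {\em The Geometry of Discrete Groups}. Springer, 1983.

\bibitem[Bou]{Bou} J. Boulanger. Central points of the double heptagon translation surface are not connection points. arXiv:2009.01748.

\bibitem[BM]{BM} I. Bouw and M. M\"oller. Teichm\"uller curves, triangle groups, and Lyapunov exponents. {\em Ann. of Math.} 172 (2010), 139--185.

\bibitem[CSc]{CSch} K. Calta and T. A. Schmidt. Infinitely many lattice surfaces with special pseudo-Anosov maps. {\em J. Mod. Dyn.} 7 (2013), 239--254.

\bibitem[CSm]{CSmi} K. Calta and J. Smillie. Algebraically periodic translation surfaces. {\em J. Mod. Dyn.} 2 (2008), 209--248.

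\bibitem[GM]{GM} F. W. Gehring and G. J. Martin. Commutators, collars and the geometry of M\"obius groups. {\em J. Anal. Math.} 63 (1994), 175--219.

\bibitem[HMTY]{HMTY} E. Hanson, A. Merberg, C. Towse and E. Yudovina. Generalized continued fractions and orbits under the action of Hecke triangle groups. {\em Acta Arith.} 134 (2008), 337--348.

\bibitem[Hoo]{Hoo} W. P. Hooper. Grid graphs and lattice surfaces. {\em Int. Math. Res. Not.} (2013), 2657--2698.

\bibitem[Leu]{Leu} A. Leutbecher. \"Uber die Heckeschen Gruppen $G(\lambda)$. II. {\em Math. Ann.} 211 (1974), 63--86.

\bibitem[MR]{MR} C. Maclachlan and A. W. Reid. {\em The Arithmetic of Hyperbolic 3-Manifolds}. Springer, 2003.

\bibitem[Mc1]{McM:infinite} C. T. McMullen. Teichm\"uller geodesics of infinite complexity. {\em Acta Math.} 191 (2003), 191--223.

\bibitem[Mc2]{McM:uniform} C. T. McMullen. Uniformly Diophantine numbers in a fixed real quadratic field. {\em Compos. Math.} 145 (2009), 827--844.

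\bibitem[vdPS]{vdPS} A. J. van der Poorten and J. Shallit. Folded continued fractions. {\em J. Number Theory} 40 (1992), 237--250.

\bibitem[Vee]{Vee} W. A. Veech. The billiard in a regular polygon. {\em Geom. Funct. Anal.} 2 (1992), 341--379.

\bibitem[Wil]{Wil} S. M. J. Wilson. Limit points in the Lagrange spectrum of a quadratic field. {\em Bull. Soc. Math. France} 108 (1980), 137--141.

\bibitem[Win]{Win} K. Winsor. Hecke triangle groups and special hyperbolic elements. arXiv:2605.30064.

\end{thebibliography}

\end{document}
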